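\documentclass[11pt]{amsart}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Cub}{Cub}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
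\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Stab}{Stab}

\title{The cubulations of a CAT(0) cube complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find all cubical structures which induce the metric of a given CAT(0) cube complex $X$, with no finiteness hypothesis on $X$. They arise by independently retiling the members of a canonical family of Euclidean spaces and singular planes. As applications, we show that when $X$ has no Euclidean factor a lattice in $\Isom(X)$ is always cubulated but need not be virtually cocompactly cubulated, and we prove rank rigidity for groups of non-cubical isometries.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a CAT(0) cube complex with its piecewise Euclidean metric. Unless we say so, $X$ need not be finite-dimensional or locally finite. A \textit{cubulation} of $X$ is a structure of cube complex, with unit cubes, which induces this same metric. We write $\Cub(X)$ for the set of cubulations. An isometry from $X$ onto another CAT(0) cube complex pulls back a cubulation, and every cubulation arises in this way. In particular $\Isom(X)$ acts on $\Cub(X)$, and the group $\Aut(X)$ of cubical automorphisms is the stabilizer of the given cubulation. In this article we compute $\Cub(X)$. By a \textit{lattice} we mean a subgroup of $\Isom(X)$ acting properly and cocompactly on a locally finite $X$.

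There are two evident kinds of complexes with many cubulations. One is Euclidean space, whose grid can be moved by any isometry. The other is a \textit{singular plane}: a CAT(0) square complex whose vertex links are cycles or bi-infinite paths, not all of them $4$-cycles. If there is just one cone point, the tiling can be rotated about it. Bregman \cite[Theorems 1 and 5.1]{Br} showed that if $X$ is locally finite and finite-dimensional and $\Aut(X)\neq\Isom(X)$, then $X$ contains a product subcomplex with a factor of one of these kinds, along which $X$ branches in a restricted way. To our knowledge this is the strongest general result so far. It gives a necessary condition, and Grindstaff \cite{Gr} observed that containing such a product is not sufficient.

To get a complete answer one has to single out the right subcomplexes. Call a convex subcomplex $F$ a \textit{sheet} if it is a Euclidean space of dimension at least $2$ or a singular plane, and if each hyperplane not crossing $F$ crosses either all or none of the hyperplanes of $F$. A line which is a direct factor of $X$ also counts as a sheet. We identify a sheet with its set $M$ of hyperplanes and write $F=F_M$. It comes with a projection $\pi_M\colon X\to F_M$ and a product region $F_M\times Y_M\subset X$. The rest of $X$ is attached along $B_M\times Y_M$, for a set $B_M$ of \textit{branch vertices}. Let $\Cub(F_M,B_M)$ be the set of cubulations of $F_M$ in which all points of $B_M$ are vertices. Our main theorem says that retiling sheets is the only way to change a cubulation, and that different maximal sheets can be retiled independently.

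\begin{maintheorem}\label{main1}
Let $X$ be any CAT(0) cube complex.
\begin{enumerate}
\item An isometry $f$ from $X$ onto a CAT(0) cube complex $X'$ induces a bijection $M\mapsto M'$ between maximal sheets, and isometries $f_M\colon F_M\to F_{M'}$ with $\pi_{M'}\circ f=f_M\circ\pi_M$ and $f_M(B_M)=B_{M'}$. It takes each hyperplane lying in no sheet, with its carrier, to another such. It is cubical if and only if every $f_M$ is cubical.
\item Restriction to the maximal sheets defines an injection
\[\Cub(X)\longrightarrow\prod_M\Cub(F_M,B_M),\]
which is a bijection if $X$ is finite-dimensional. In general, for a fixed vertex $o\in X$, the image consists of the families in which $\pi_M(o)$ is a vertex for all but finitely many $M$.
\end{enumerate}
\end{maintheorem}

The factors are computed in Proposition \ref{factors}. For a singular plane with at least two cone points, for example, the factor is the set of ideals of $\Z[i]$ of a certain norm. Part (1) contains \cite[Theorem 1]{Br} and removes its hypotheses, while part (2) gives an exact criterion for rigidity.

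\begin{maincorollary}\label{main2}
Every isometry from $X$ onto a CAT(0) cube complex is cubical if and only if $\Cub(F_M,B_M)$ has one element for each maximal sheet $M$. This is the case if all vertices of $X$ have the same finite valence and $X$ has no Euclidean factor.
\end{maincorollary}

We turn next to lattices. It is asserted in \cite[Theorem 3]{Br} that if $X$ has no Euclidean factor, then every lattice has a finite-index subgroup in $\Aut(X)$. This is not correct, as Example \ref{wedge} shows. The next theorem gives a replacement, and shows that the assertion cannot be saved by changing the complex if one insists on cocompactness.

\begin{maintheorem}\label{main3}\leavevmode
\begin{enumerate}
\item Suppose that $X$ is locally finite, has no Euclidean factor, and that $\Isom(X)$ acts cocompactly. Then $\Isom(X)$ acts by automorphisms on a locally finite, finite-dimensional CAT(0) cube complex $\widehat X$, whose orbits are equivariantly quasi-isometric to those in $X$. In particular every lattice acts properly on $\widehat X$.
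\item There are a $4$-dimensional CAT(0) cube complex without Euclidean factor and a torsion-free lattice $\Gamma$ in its isometry group, such that no finite-index subgroup of $\Gamma$ acts properly and cocompactly by automorphisms on any CAT(0) cube complex.
\end{enumerate}
\end{maintheorem}

When a Euclidean factor is allowed, groups as in (2) are provided by Leary--Minasyan \cite{LM}.

Our last application concerns the rank rigidity conjecture of Ballmann--Buyalo \cite{BB}. A hyperbolic isometry has \textit{rank one} if no axis of it bounds a flat half-plane, and a group acts \textit{essentially} if no orbit stays within bounded distance of a halfspace. The conjecture was proved for cubical actions by Caprace--Sageev.

\begin{thm}[Caprace--Sageev \cite{CS}]\label{CSthm}
Let $X$ be an unbounded, finite-dimensional CAT(0) cube complex which is not a nontrivial cubical product. If $G\leq\Aut(X)$ acts essentially and without a fixed point at infinity, then $G$ contains a rank one isometry.
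\end{thm}

The extension to lattices in $\Isom(X)$ is stated in \cite[Corollary 4]{Br}, but is derived there from the assertion just discussed. We prove it for groups which need not be discrete or cocompact.

\begin{maintheorem}\label{main4}
Let $X$ be an unbounded, finite-dimensional CAT(0) cube complex which is not a nontrivial cubical product. If $G\leq\Isom(X)$ acts essentially and without a finite orbit at infinity, then $G$ contains a rank one isometry. In particular, if $X$ is geodesically complete and irreducible as a metric space, every lattice in $\Isom(X)$ contains a rank one isometry.
\end{maintheorem}

The idea of developing a non-cubical isometry from its local linear part is due to Bregman, as are the discovery that singular planes occur and the examples built from sums of two squares. Our proofs do not rely on the results of \cite{Br}. The condition defining a sheet is Gallai's notion of a module of a graph \cite{Ga}.

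\textbf{Outline:} \S2 collects facts about hyperplanes and tangent cones. In \S3 we study sheets and compute their cubulations. \S4 compares two cubulations of the same space and is the core of the argument. Theorem \ref{main1} and its applications are proved in \S5, and \S6 contains the examples.

\section{Background on hyperplanes and tangent cones}

We use the following standard facts; see \cite{BH,Sa,CS}, and \cite{Le} for infinite-dimensional complexes. A geodesic is a finite concatenation of straight segments in cubes. A hyperplane $h$ has a convex carrier $N(h)\cong h\times[0,1]$ and a convex open carrier $O(h)=h\times(0,1)$. The projection $N(h)\to[0,1]$ extends to a continuous \textit{coordinate} $x_h\colon X\to[0,1]$, locally constant off $N(h)$ and defined up to $x_h\mapsto1-x_h$. Distinct hyperplanes cross if and only if their open carriers meet.

Coordinates are affine on cubes and monotone on geodesics. They separate points and determine the cubulation, and two points differ in only finitely many of them. The metric $d_1(p,q)=\sum_h|x_h(p)-x_h(q)|$ satisfies $d\leq d_1\leq\sqrt{\dim X}\,d$. A \textit{level set}, obtained by prescribing the values of some coordinates, is convex. It is cubulated by its intersections with the cubes of $X$, and is parallel to a convex subcomplex with the same hyperplanes. The gate map onto a convex subcomplex preserves the coordinates of the hyperplanes crossing that subcomplex. Finally, a partition of the hyperplanes into two mutually crossing sets gives a product decomposition of $X$.

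\begin{lemma}\label{colors}
Color the hyperplanes red and blue. If at each vertex every red edge spans a square with every blue edge, then every red hyperplane crosses every blue one.
\end{lemma}
\begin{proof}
Otherwise choose a non-crossing red and blue pair separated by as few hyperplanes as possible. A separating hyperplane, of either color, would give a closer pair, so there is none. Hence the two carriers share a vertex, where the hypothesis fails.
\end{proof}

For a set $I$, let $\E^I$ be the space of finitely supported functions $I\to\R$, with the standard cubulation. A complex isomorphic to some $\E^I$ is called \textit{Euclidean}.

\begin{lemma}\label{euclid}
$X$ is Euclidean if and only if every vertex link is a join of copies of $S^0$.
\end{lemma}
\begin{proof}
Assume the condition on links. Call $h,h'$ opposite at a vertex $v$ if they are dual to edges at $v$ which span no square. Then they do not cross. Any other edge $vw$ spans a square with both, so $h,h'$ are opposite at $w$ too. Moving along one side of $N(h)$, we see that every hyperplane crossing $h$ crosses $h'$. So no two hyperplanes cross within a class of the equivalence relation generated by opposition. Hyperplanes in different classes cross by Lemma \ref{colors}. Thus $X$ is a restricted product of trees of valence $2$. The converse is clear.
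\end{proof}

\subsection{Tangent cones}
Let $p$ lie in the interior of a $k$-cube $C$. A small ball about $p$ is isometric to a ball about the origin of the tangent cone $T_p$. This cone depends only on the metric. The cubulation divides it into orthants, one for each simplex of the flag complex $L_p=(S^0)^{*k}*\lk(C)$. We regard the vertices of $L_p$ as unit vectors and call them \textit{axes}. They are the directions in which exactly one coordinate $x_h$ changes, and we call $h$ the hyperplane of the axis. A vector is a positive combination $t=\sum t_uu$ of the vertices of a simplex $\supp t$. For a unit vector $t$ and an axis $u$:
\begin{itemize}
\item $\angle(u,t)<\pi/2$ if and only if $u\in\supp t$, and then $\cos\angle(u,t)=t_u$;
\item if no vertex of $\supp t$ is equal or adjacent to $u$, then $\angle(u,t)=\pi$.
\end{itemize}

A \textit{coordinate line} at $p$ is a pair of axes $\{u,-u\}$ forming a join factor $S^0$ of $L_p$. The coordinate lines span a Euclidean space $E_p$, which is a direct factor of $T_p$. Say that a unit vector $e$ is \textit{split} if $T_p$ has a metric decomposition $\R\times T'$ with $e$ tangent to $\R$.

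\begin{lemma}\label{split}
The split vectors are the unit vectors of $E_p$. Hence $E_p$ does not depend on the cubulation.
\end{lemma}
\begin{proof}
Unit vectors of $E_p$ are split. Conversely let $e$ be split, with opposite vector $-e$, and let $\lambda\colon T_p\to\R$ be the corresponding projection. It is affine on geodesics, and $\lambda(t)=\cos\angle(e,t)$ for unit $t$. Take $u\in\supp e$. Then $\angle(u,-e)>\pi/2$, so by flagness $\supp(-e)$ contains a vertex $u'\neq u$ not adjacent to $u$.

Any $w\neq u$ not adjacent to $u$ has $\lambda(w)=-\lambda(u)<0$, and so lies in $\supp(-e)$. If there were two such vertices $w_1,w_2$, they would therefore be adjacent. The unit vector $t=(w_1+w_2)/\sqrt2$ would have $\lambda(t)=-\lambda(u)$, being at angle $\pi$ from $u$, and also $\lambda(t)=-\sqrt2\lambda(u)$ by linearity. So $u'$ is the only non-neighbor of $u$. Applying this to $-e$ shows that $u$ is the only non-neighbor of $u'$. Hence $\{u,u'\}$ is a coordinate line, and $e\in E_p$.
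\end{proof}

\section{Sheets and their cubulations}

A set $M$ of hyperplanes is a \textit{module} if each hyperplane outside $M$ crosses all or none of its members. It is \textit{connected} if it has at least two members and its crossing graph is connected.

\begin{lemma}\label{region}
Let $M$ be a connected module. Then $P_M=\bigcup_{h\in M}N(h)$ is a convex subcomplex $F_M\times Y_M$, where $F_M$ has hyperplane set $M$. There is a map $\pi_M\colon X\to F_M$ preserving the coordinates in $M$. The points of $F_M$ whose fibers have nonempty interior form a set $B_M$ of vertices, and $\pi_M(X\setminus P_M)=B_M$.
\end{lemma}
\begin{proof}
Let $J$ be the set of hyperplanes outside $M$ which cross no member of $M$. By connectedness $M$ lies on one side of each $j\in J$, so we may normalize $x_j$ to vanish on $P_M$. The convex subcomplex $P=\{x_j=0\text{ for all }j\in J\}$ contains $P_M$. Each of its hyperplanes belongs to $M$ or crosses all of $M$. Thus $P=F_M\times Y_M$, and since $F_M$ is covered by its carriers, $P=P_M$. Let $\pi_M$ be the gate map to $P$ followed by the projection to $F_M$.

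For $j\in J$, the connected open set $\{x_j>0\}$ misses $P$, so $\pi_M$ sends it to a single vertex $b(j)$. These open sets cover $X\setminus P$. The fiber over any other point $c$ is $\{c\}\times Y_M$, which has empty interior. So $B_M=\{b(j):j\in J\}$.
\end{proof}

\begin{definition}
A \textit{sheet} is either a connected module $M$ for which $F_M$ is Euclidean or a singular plane, or the set $M$ of hyperplanes of a line $F_M$ with $X=F_M\times Y_M$. In the second case we put $P_M=X$ and $B_M=\emptyset$. The \textit{cone points} of a singular plane are the vertices whose link is not a $4$-cycle. We write $\Sigma_M$ for the union of $B_M$ with the set of cone points of $F_M$.
\end{definition}

Note that if $B_M=\emptyset$ then $X=F_M\times Y_M$. Note also that a singular plane is not a product, since the link of a cone point is not a join. Sheets will be recognized by the following criterion.

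\begin{lemma}\label{recognize}
Let $F$ be a CAT(0) cube complex with connected crossing graph, and let $m\geq1$ be a cardinal. If the link of every edge is a join of $m$ copies of $S^0$, then $F$ is Euclidean or a singular plane.
\end{lemma}
\begin{proof}
A vertex with disconnected link is a cut point and would disconnect the crossing graph. So each vertex link $L$ is connected. If $m=1$, then $L$ is a cycle or a bi-infinite path and we are done.

Let $m\geq2$. Take a vertex $u\in L$ and let $K$ be its link in $L$. For $v\in K$, let $u_v$ be the unique non-neighbor of $u$ in $\lk_L(v)$. If $w\in K$ is adjacent to $v$, then $w$ is adjacent to $u_v$, so $u_w=u_v$. As $K$ is connected, all the $u_v$ equal one vertex $u'$. The neighbors of each $v\in K$ then lie in $K\cup\{u,u'\}$. A neighbor of $u'$ has only one non-neighbor in $\lk_L(u')\supset K$. It is thus adjacent to some $v\in K$, and so lies in $K$. By connectedness $L=\{u,u'\}*K$. Now apply Lemma \ref{euclid}.
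\end{proof}

\begin{lemma}\label{maximal}
Every sheet lies in a unique maximal sheet, and distinct maximal sheets are disjoint.
\end{lemma}
\begin{proof}
We first show that if sheets $M,N$ meet, then $M\cup N$ is a sheet. Suppose $F_M$ is a line. If $F_N$ is a line as well, then $M=N$. If not, some member of $N$ crosses a member of $M\cap N$, so it lies outside $M$ and crosses all of $M$. Each member of $M$ thus crosses some but not all of $N$, so $M\subset N$.

Suppose now that $M,N$ are connected and not nested. Some $j\in M\setminus N$ crosses a member of $M\cap N$, hence all of $N$. Each member of $N\setminus M$ crosses $j$, hence all of $M$. Symmetrically, each member of $M\setminus N$ crosses all of $N$. So $F_M$ and $F_N$ are products and are therefore Euclidean. The set $M\cup N$ is a connected module, and its complex is the product of $F_M$ with a factor of $F_N$. Thus it is a sheet.

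Next let $M\subsetneq N$ be sheets. We claim that $F_N$ is Euclidean and has $F_M$ as a factor. This is clear if $F_M$ is a line factor of $X$. Otherwise, since $N$ is connected, some member of $N\setminus M$ crosses all of $M$. Then $\dim F_N\geq3$, so $F_N$ is Euclidean. In a Euclidean complex every hyperplane crosses at least one of any two crossing hyperplanes. So every member of $N\setminus M$ crosses all of $M$, proving the claim.

The sheets containing a given hyperplane therefore form a directed family. If there are several, their union $M^*$ is a connected module, and each of them gives a Euclidean factor of $F_{M^*}$. Every edge at a vertex of $F_{M^*}$ then belongs to a join factor $S^0$ of the link. By Lemma \ref{euclid}, $M^*$ is a sheet.
\end{proof}

A hyperplane in no sheet is called \textit{plain}. The maximal sheets and the singletons $\{h\}$ with $h$ plain are the \textit{pieces} of $X$. They partition the hyperplanes into modules. For a piece $M=\{h\}$ we put $F_M=[0,1]$, $B_M=\{0,1\}$, $P_M=N(h)$ and $\pi_M=x_h$. For all pieces we have:
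\begin{equation}\label{free}
\parbox{0.85\textwidth}{If $\pi_M(p)\notin B_M$, then $p\in P_M$, and $\pi_M(p)$ can be replaced by any point of $F_M$ without changing $\pi_N(p)$ for the other pieces $N$.}
\end{equation}
Given distinct pieces $M,N$, either all members of $M$ cross all members of $N$, or none cross any. In the first case we say that $M$ and $N$ \textit{cross}, and $X$ contains a convex subcomplex $F_M\times F_N$.

\begin{lemma}\label{twopieces}
If distinct pieces $M,N$ do not cross, there are $b\in B_M$ and $c\in B_N$ with $\pi_M(P_N)=\{b\}$ and $\pi_N(P_M)=\{c\}$. Every $p\in X$ satisfies $\pi_M(p)=b$ or $\pi_N(p)=c$.
\end{lemma}
\begin{proof}
The map $\pi_M$ sends the carrier of each member of $N$ to a point of $B_M$, and $P_N$ is connected. This gives $b$, and likewise $c$. A fiber of $\pi_N$ over a point other than $c$ is connected and misses $P_M$, so $\pi_M$ is constant on it. Since the fiber meets $P_N$, the constant is $b$.
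\end{proof}

\subsection{Retiling a sheet}
By Lemmas \ref{euclid} and \ref{split}, any cubulation of a Euclidean complex is Euclidean. Any cubulation of a singular plane is a singular plane with the same cone points, because the spaces of directions are circles or lines whose lengths are metric invariants.

Let $(F,B,\Sigma)$ be the data of a two-dimensional sheet with $\Sigma\neq\emptyset$. The complement of the cone points is an orientable flat surface. The completion $\widetilde F$ of its universal cover is a square complex, with a developing map $\dev\colon\widetilde F\to\C$. Let $\widetilde\Sigma$ be the preimage of $\Sigma$ in $\widetilde F$. Normalize $\dev$ to send squares to squares of the grid with vertex set $\Z[i]$, and to send a base point of $\widetilde\Sigma$ to $0$. Let $\alpha$ generate the ideal of $\Z[i]$ generated by $\dev(\widetilde\Sigma)$, and put $\mu_4=\{\pm1,\pm i\}$.

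\begin{proposition}\label{factors}
Let $(F,B,\Sigma)$ be the data of a sheet.
\begin{enumerate}
\item If $F=\E^I$, then $\Cub(F,B)=\Aut(\E^I)\backslash\{\varphi\in\Isom(\E^I):\varphi(B)\subset\Z^I\}$. For finite $I$, this set is finite if and only if $B$ is nonempty and its affine span has codimension at most $1$.
\item If $\dim F=2$ and $\Sigma\neq\emptyset$, then $\Cub(F,B)=\{u\in\C:|u|=1,\ u\alpha\in\Z[i]\}/\mu_4$. This is a circle if $|\Sigma|=1$. Otherwise it has $\prod(1+e_p)$ elements, where $p$ runs over the primes congruent to $1$ modulo $4$ and $e_p$ is the exponent of $p$ in $|\alpha|^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Every cubulation is Euclidean, so is pulled back from the standard one by an isometry $\varphi$. Let $I$ be finite and choose $b_0,\dots,b_k\in B$ with the same affine span as $B$. We may assume $\varphi(b_0)=0$, which leaves finitely many choices for the $\varphi(b_i)$. In codimension at most $1$ these determine $\varphi$ up to two possibilities. In the remaining cases uncountably many isometries fix $B$ pointwise, while $\Aut(\E^I)$ is countable.

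(2) A member of $\Cub(F,B)$ has $\Sigma$ among its vertices. Its normalized developing map is $u\cdot\dev$ for a unit complex number $u$, determined modulo $\mu_4$. This map sends $\widetilde\Sigma$ into $\Z[i]$, so $u\alpha\in\Z[i]$. The cubulation is recovered from $u$ by pulling back the grid.

Conversely, let $u\alpha\in\Z[i]$. The deck group preserves $\widetilde\Sigma$, so the holonomy of $\dev$ lies in $\alpha\Z[i]\rtimes\mu_4$. Hence the holonomy of $u\cdot\dev$ preserves the grid. Over $\C\setminus\Z[i]$ the map $u\cdot\dev$ is a local isometry, and paths lift because $\widetilde F$ is complete, so it is a covering there. The grid thus pulls back to an invariant tiling of $\widetilde F$ by unit squares, with $\widetilde\Sigma$ among its vertices. No nontrivial deck transformation preserves a square, as it would fix the center. The tiling therefore descends to a member of $\Cub(F,B)$.

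If $|\Sigma|=1$, then $F$ is a cone on that point and $\alpha=0$. Otherwise some geodesic joins two points of $\Sigma$ without meeting $\Sigma$ in between. It develops to a straight segment, so $\alpha\neq0$. Then $u\mapsto u\alpha$ identifies our set with the ideals of $\Z[i]$ of norm $|\alpha|^2$, which are counted by unique factorization.
\end{proof}

\section{The local comparison of two cubulations}

Throughout this section $\cA$ and $\cB$ are two cubulations of $X$. At each point they give two orthonormal bases of $E_p$. We split these bases into irreducible blocks and follow the blocks along carriers. A block of dimension at least $2$ will force a sheet.

\subsection{Blocks}
Form a bipartite graph on the coordinate lines of $\cA$ and of $\cB$ at $p$, joining an $\cA$-line to a $\cB$-line when they are not orthogonal. A \textit{block} at $p$ is a component of this graph. By Lemma \ref{split}, each line is in the span of finitely many lines of the other cubulation. So the $\cA$-lines and the $\cB$-lines of a block span the same subspace, whose dimension is the \textit{dimension} of the block.

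For $z$ close to $p$, translation in the product $T_p=E_p\times T'$ gives a linear isometric embedding $E_p\to E_z$. Motion along the translate of a coordinate line changes only the coordinates which that line changes. Hence, for either cubulation, a coordinate line translates to a coordinate line whose hyperplanes are among those of the original. It follows that \emph{each block at $p$ translates onto a block at $z$ of the same dimension}.

If $h$ is a hyperplane of either cubulation and $p\in O(h)$, the two axes of $h$ form a coordinate line $\{\pm e_h(p)\}$. For nearby $z$, the vector $e_h(z)$ is the translate of $e_h(p)$. As $O(h)$ is connected, the block containing $e_h$ has constant dimension $n(h)$.

For an $\cA$-hyperplane $h$ and a $\cB$-hyperplane $k$, the function $\langle e_h,e_k\rangle$ is locally constant on the convex set $O(h)\cap O(k)$, so it is constant. Write $h\sim k$ if this set is nonempty and the constant is nonzero. This defines a bipartite graph on the disjoint union of the two sets of hyperplanes, which we call the \textit{comparison graph}. The function $n$ is constant on its components. It has no isolated vertices: starting in $O(h)$ and moving slightly along a $\cB$-line not orthogonal to $e_h$, we enter some $O(k)$ with $k\sim h$.

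\begin{lemma}\label{leaves}
Let $\cM$ be a union of components of the comparison graph. The $\cA$-coordinates in $\cM$ agree at two points if and only if the $\cB$-coordinates in $\cM$ do.
\end{lemma}
\begin{proof}
Suppose the $\cA$-coordinates in $\cM$ agree at $p$ and $q$. They are then constant on $[p,q]$. Cut $[p,q]$ into segments which are straight in both cubulations, and suppose that $x_k$ varies on one of them for a $\cB$-hyperplane $k\in\cM$. An interior point $z$ of that segment lies in $O(k)$. The tangent vector at $z$ is $\sum t_he_h(z)$, summed over $\cA$-hyperplanes $h\notin\cM$ with $z\in O(h)$. So the derivative of $x_k$ is $\sum t_h\langle e_h,e_k\rangle=0$, a contradiction. The converse is symmetric.
\end{proof}

\subsection{Finding sheets}

\begin{proposition}\label{key}
Let $\cM$ be a component of the comparison graph. Either $\cM=\{h,k\}$ with $x_k\in\{x_h,1-x_h\}$, or the $\cA$-hyperplanes of $\cM$ lie in a sheet of $\cA$.
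\end{proposition}
\begin{proof}
Let $n$ be the common value of $n(h)$ on $\cM$.

\textit{Case 1: $n=1$.} For $h\sim k$ in $\cM$, orient the coordinates so that $e_h=e_k$ on $O(h)\cap O(k)$. Then $x_k-x_h$ is a constant $c$ on this set, with $|c|<1$. If $c=0$, the intersection is open and closed in both $O(h)$ and $O(k)$. So $O(h)=O(k)$ and $x_h=x_k$, which forces $\cM=\{h,k\}$.

Assume then that $c\neq0$ for all adjacent pairs, and let $M$ be the set of $\cA$-hyperplanes in $\cM$. Consider an $\cA$-edge dual to $h\in M$, leaving a vertex $v$ in the direction $u$, with $x_h(v)=0$. Since $n=1$, an initial open segment of this edge runs along a $\cB$-axis inside some $O(k)$ with $k\sim h$. By continuity $x_k(v)=c$, so $0<c<1$. Thus $v\in O(k)$ and $u=e_k(v)$. By Lemma \ref{split}, $u$ lies in an $\cA$-line $\{u,-u\}$. The hyperplane of $-u$ is adjacent to $k$, so it lies in $M$.

We have shown that at each vertex the edges dual to $M$ come in pairs, each pair being a join factor of the link. By Lemmas \ref{colors} and \ref{euclid}, $M$ is the set of hyperplanes of a Euclidean factor of $X$. So $M$ is a sheet.

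\textit{Case 2: $n\geq2$.} Call two crossing $\cA$-hyperplanes $h,j$ \textit{linked} if $e_h$ and $e_j$ lie in the same block at a point of $O(h)\cap O(j)$. The condition is locally constant, so it then holds at every such point. Let $M$ be the class of an $\cA$-hyperplane of $\cM$ under the equivalence relation generated by linking. All its members have $n(h)=n$. We show in three steps that $M$ is the required sheet.

\textit{Step 1: the link of an edge.} Let $h\in M$ and $p\in O(h)$, and let $u\neq\pm e_h$ be an $\cA$-axis at $p$, with hyperplane $j$. For small $\delta>0$ the point $p+\delta u$ lies in $O(h)\cap O(j)$. The block of $e_h$ there is the translate of the block of $e_h(p)$. It contains $e_j$ exactly when the block at $p$ contains a line having $j$ as one of its hyperplanes. Hence:
\begin{equation}\label{star}
j\text{ is linked to }h\iff u\text{ lies in a line of the block of }e_h(p).
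\end{equation}
Apply this at the vertices of the cube complex $h$. At each of them, the edges dual to hyperplanes linked to $h$ span a join factor of the link, and this factor is a join of $n-1$ copies of $S^0$. Let $\cY(h)$ be the set of hyperplanes which cross $h$ but are not linked to it. By Lemma \ref{colors}, every hyperplane linked to $h$ crosses every member of $\cY(h)$.

\textit{Step 2: $M$ is a sheet.} Let $h'$ be linked to $h$ and let $j\in\cY(h)$. By Step 1 there is a $3$-cube dual to $h,h',j$. At its center $e_h$ and $e_{h'}$ lie in one block, which does not contain $e_j$. So $j\in\cY(h')$. Thus $\cY(h)$ is one and the same set $\cY$ for all $h\in M$. It is disjoint from $M$, since $j\notin\cY(j)$.

Consequently a hyperplane outside $M$ which crosses one member of $M$ lies in $\cY$ and crosses them all, and two members of $M$ cross exactly when they are linked. So $M$ is a connected module. By Step 1 the link of every edge of $F_M$ is a join of $n-1$ copies of $S^0$. Lemma \ref{recognize} shows that $M$ is a sheet.

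\textit{Step 3: $M$ contains all $\cA$-hyperplanes of $\cM$.} Let $k\in\cM$ be a $\cB$-hyperplane and $z\in O(k)$. If $u,u'$ are axes in different $\cA$-lines of the block of $e_k(z)$, their hyperplanes are linked, as one sees at $z+\delta(u+u')$. The block has at least two $\cA$-lines, so the hyperplanes of all its $\cA$-axes lie in one linking class $M(z)$. Translating a line introduces no new hyperplanes, so $M(z)$ is locally constant, hence constant on $O(k)$. This class contains every $h\sim k$. Thus two $\cA$-hyperplanes with a common neighbor in $\cM$ are in the same class, and the claim follows because $\cM$ is connected.
\end{proof}

\section{The cubulations and isometries of a CAT(0) cube complex}

We now assemble the local information. Let $\cA$ be the given cubulation of $X$.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\cB$ be another cubulation. For a piece $M$ of $\cA$, let $M'$ be the set of $\cB$-hyperplanes in the components of the comparison graph which meet $M$. By Proposition \ref{key} and Lemma \ref{maximal}, $M\cup M'$ is a union of components. If $M=\{h\}$ is plain, then $M'=\{k\}$ and we may take $x_k=x_h$.

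Let $M$ be a maximal sheet. By Lemma \ref{leaves}, the coordinates in $M'$ factor through $\pi_M$ and separate its fibers. Each $F_M\times\{y\}$ is a level set of the $\cA$-coordinates outside $M$. By Lemma \ref{leaves} again, it is a level set of the $\cB$-coordinates outside $M'$. So $\cB$ induces a cubulation $\cB_M$ of $F_M$, independent of $y$, with hyperplane set $M'$. If a point of $F_M$ is not a vertex of $\cB_M$, its fiber lies in $x_k^{-1}(t)$ for some $k\in M'$ and $0<t<1$, and so has empty interior. Hence $\cB_M\in\Cub(F_M,B_M)$.

We check that $M'$ is a sheet of $\cB$. Suppose that $l\notin M'$ crosses $k\in M'$, and take $z\in O(k)\cap O(l)$. Then $\pi_M(z)$ is not a vertex of $\cB_M$, so $z$ lies in some $F_M\times\{y\}$. As $x_l$ is constant on this set, $l$ crosses all of $M'$. If $F_M$ is a line factor, the same argument applies to every $l\notin M'$ and $z\in O(l)$. Moreover $\cB_M$ is Euclidean or a singular plane. So $M'$ is a sheet.

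Exchanging $\cA$ and $\cB$, a maximal sheet containing $M'$ corresponds to a sheet containing $M$. Thus $M'$ is maximal, and $M\mapsto M'$ is a bijection between pieces which preserves their type. The projections $\pi_M$ and $\pi_{M'}$ coincide. So do the branch sets, by their description in Lemma \ref{region}. Every coordinate of $\cB$ is either a plain coordinate of $\cA$, or a coordinate of some $\cB_M$ composed with $\pi_M$. Hence the family $(\cB_M)$ determines $\cB$. This gives the injectivity in (2), and it gives (1) when $\cB$ is pulled back by $f$. Since $o$ lies in only finitely many open carriers of $\cB$, the point $\pi_M(o)$ is a vertex of $\cB_M$ for almost all $M$.

Conversely, take $\mathcal C_M\in\Cub(F_M,B_M)$ with $\pi_M(o)$ a vertex of $\mathcal C_M$ for almost all $M$. Keep the unit interval for plain pieces. Let $\Pi$ be the set of points of $\prod_MF_M$, taken over all pieces, which agree with $(\pi_M(o))$ in all but finitely many places. It has an old and a new product cubulation. The projections embed $X$ as a subcomplex of the old one.

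We claim that $X$ is a subcomplex of the new one too. For $p\in X$, there are finitely many $M$ for which $\pi_M(p)$ is not a new vertex, and for these $\pi_M(p)\notin B_M$. Applying \eqref{free} to them one at a time shows that $X$ contains the smallest new cube containing $p$. This proves the claim.

A straight segment in a cube of either structure projects to a constant-speed geodesic in each $F_M$, and almost all of these are constant. It is therefore a finite concatenation of straight segments of the other structure, of the same total length. So the two structures induce the same metric on $X$, and the new one is a cubulation restricting to the $\mathcal C_M$.

Finally, the pieces with $\pi_M(o)\notin B_M$ cross pairwise by Lemma \ref{twopieces}. If $X$ is finite-dimensional there are at most $\dim X$ of them, and the condition on $o$ is automatic.
\end{proof}

\subsection{Applications to rigidity}

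\begin{proof}[Proof of Corollary \ref{main2}]
The first statement follows from Theorem \ref{main1}(2), since any one sheet may be retiled by itself. For the second, let $M$ be a maximal sheet and $n=\dim F_M$. As $X$ has no Euclidean factor, $\Sigma_M\neq\emptyset$. If a vertex $v$ of $F_M$ is not in $\Sigma_M$, then $(v,y)$ has valence $2n+\deg(y)$ in $X$ for every vertex $y\in Y_M$. For $s\in\Sigma_M$, on the other hand, some $(s,y)$ has valence greater than $2n+\deg(y)$. So $\Sigma_M$ contains every vertex of $F_M$, and Proposition \ref{factors} leaves only one cubulation.
\end{proof}

We will use Sageev's construction in the form given in \cite{CN,Ni}. Suppose a set is equipped with bipartitions, called walls, any two points being separated by finitely many. Then there is a dual CAT(0) cube complex whose hyperplanes are the walls, with the same nesting and crossing. Points of the set define vertices, whose combinatorial distance is the number of separating walls. Symmetries of the walls act by automorphisms.

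\begin{proof}[Proof of Theorem \ref{main3}(1)]
Let $G=\Isom(X)$ and choose a compact $K$ with $GK=X$. Then $X$ is finite-dimensional. By Theorem \ref{main1}, $G$ permutes the maximal sheets and their regions $P_M$, and only finitely many of these regions meet $K$. So there are finitely many orbits of maximal sheets. If $g_1M,\dots,g_sM$ are the translates of $M$ whose regions meet $K$, then $P_M\subset\Stab(M)\cdot\bigcup g_i^{-1}K$. Hence $\Stab(M)$ acts cocompactly on $F_M$. It preserves $\Sigma_M$, which is nonempty because $X$ has no Euclidean factor. So $\Sigma_M$ is cobounded in $F_M$, and $\Cub(F_M,B_M)$ is finite by Proposition \ref{factors}. Let $N\geq 1$ bound the sizes of these sets.

By Theorem \ref{main1}(2) there are cubulations $\cA_1,\dots,\cA_N$ of $X$ which together contain every hyperplane of every cubulation. All of them are locally finite and have the same dimension as $X$. The complement of their hyperplanes is dense and $G$-invariant, and the hyperplanes define a $G$-invariant system of walls on it. Let $\widehat X$ be the dual complex.

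A family of pairwise crossing walls has at most $\dim X$ members from each $\cA_i$, so $\dim\widehat X\leq N\dim X$. A vertex $v$ of $\widehat X$ is a choice of sides of the walls, and it restricts to a vertex $v_i$ of each $\cA_i$. An edge at $v$ reverses a side which is minimal under inclusion, and so corresponds to an edge at some $v_i$. Thus $\widehat X$ is locally finite. Finally, for each $i$ the number of $\cA_i$-hyperplanes separating two points is comparable to their distance, up to additive and multiplicative constants. The same is then true of the number of walls.
\end{proof}

\subsection{Rank one isometries}
To prove Theorem \ref{main4} we collapse each sheet to a star, which makes the action cubical. We need two results of Caprace--Sageev \cite{CS}, the Irreducibility Criterion and the Double Skewering Lemma. Let $G\leq\Aut(Z)$ act essentially and without a fixed point at infinity on an unbounded finite-dimensional CAT(0) cube complex $Z$ which is not a product. Then $Z$ has two disjoint hyperplanes such that no hyperplane crosses both, and for any halfspaces $\mathfrak k\subset\fh$ there is $g\in G$ with $g\fh\subsetneq\mathfrak k$.

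We also need the following consequence of \cite[Theorem 1.1]{CL} and \cite{BL}. If a $G$-invariant family of closed convex subsets of a finite-dimensional CAT(0) cube complex has the finite intersection property but empty intersection, then the group of isometries $G$ fixes a point at infinity. Step 2 below adapts the Flipping Lemma of \cite{CS}, and Step 4 adapts the arguments for strongly separated hyperplanes in \cite{BC,CS}.

\begin{proof}[Proof of Theorem \ref{main4}]
Suppose first that $B_M=\emptyset$ for some maximal sheet. Then $X=F_M$ is a line or a singular plane, and a line is excluded by the hypothesis at infinity. As $G$ has unbounded orbits, there are infinitely many cone points, so $\Cub(X)$ is finite. A finite-index subgroup of $G$ is then cubical, and Theorem \ref{CSthm} applies to it. From now on we assume that every $B_M$ is nonempty.

\textit{Step 1: the collapsed complex.} Let $X^\circ$ be the set of points whose plain coordinates all lie in $\{0,1\}$. Each piece $M$ and $b\in B_M$ define a wall of $X^\circ$, with sides $\{\pi_M=b\}$ and $\{\pi_M\neq b\}$. A plain piece gives a single wall. Each piece contributes at most two walls separating two given points, and only finitely many pieces contribute. By Theorem \ref{main1}, $G$ acts by automorphisms on the dual complex $Z$.

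Walls from the same piece do not cross. By Lemma \ref{twopieces}, walls from distinct pieces cross if and only if the pieces do. Hence $\dim Z\leq\dim X$, and a product decomposition of $Z$ would give one of $X$.

\textit{Step 2: the action on $Z$.} To each side $\fh$ of a wall we assign, equivariantly, a convex subcomplex $\bar\fh\supset\fh$ of $X$. For a plain hyperplane $h$, take the corresponding halfspace together with $N(h)$. For a sheet, assign $\pi_M^{-1}(b)$ to the first side and $P_M\cup\pi_M^{-1}(F_M\setminus\{b\})$ to the second. The latter is convex: in the notation of Lemma \ref{region} it is $\{x_j=0\text{ whenever }b(j)=b\}$. In each case $\bar\fh$ lies within bounded distance of a halfspace of $X$, and it meets the subcomplex assigned to the opposite side $\fh^*$.

We claim that $g\bar\fh\cap\bar\fh=\emptyset$ for some $g\in G$. If not, the translates of $\bar\fh$ have the finite intersection property, by the Helly property for convex subcomplexes. Their intersection is empty, since it is invariant and no orbit lies in $\bar\fh$. So $G$ fixes a point at infinity of $X$, a contradiction.

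Thus every halfspace $\fh$ of $Z$ has a translate $g\fh\subsetneq\fh^*$. Applying this to $g\fh^*$ gives $g'$ with $g'g\fh^*\subsetneq g\fh\subsetneq\fh^*$. So $Z$ is unbounded and the action on it is essential. A geodesic ray in $Z$ crosses an infinite nested family of hyperplanes, and so goes arbitrarily deep into some halfspace $\fh$. If $G$ fixed its endpoint, the ray would eventually lie in each $g\fh$. Then $\fh$ would meet all of its translates. So $G$ has no fixed point at infinity in $Z$.

\textit{Step 3: a chain of hyperplanes in $X$.} By the quoted results, there are $g\in G$ and a wall $w$ with a side $\fh$ such that $g\fh\subsetneq\fh$ and no wall crosses both $w$ and $gw$. Let $M_n$ be the piece of $g^nw$. The walls of a single piece contain no nested chain of length three, so no nontrivial power of $g$ fixes $M_0$. The $M_n$ are therefore distinct. They do not cross one another, and no piece crosses both $M_n$ and $M_{n+1}$.

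The region $P_{M_1}$ meets $g\fh\subset\fh$, and $P_{M_{-1}}$ meets $g^{-1}\fh^*\subset\fh^*$. So the vertices $\pi_{M_0}(P_{M_{\pm1}})$ given by Lemma \ref{twopieces} are distinct. By equivariance the vertices $\pi_{M_n}(P_{M_{n\pm1}})$ are distinct for each $n$. Choose a hyperplane $h_n\in M_n$ of $X$ separating them. Then $h_n$ separates $P_{M_{n-1}}$ from $P_{M_{n+1}}$. The $h_n$ form a nested chain, and no hyperplane crosses two consecutive ones.

Fix $p\in P_{M_0}$. As $g^np\in P_{M_n}$, for each $C$ the $C$-balls about $g^{-n}p$ and $g^np$ are separated by both $h_{-1}$ and $h_1$ once $n$ is large.

\textit{Step 4: $g$ has rank one.} Fix points $q_i\in h_i$ for $i=-1,0,1$. Suppose a geodesic meets $h_{-1},h_0,h_1$ at $z_{-1},z_0,z_1$. If $x_j(z_0)\neq x_j(q_0)$, then $j$ crosses $h_0$, so $x_j$ is constant on $h_{-1}$ and on $h_1$. By monotonicity, $x_j(z_0)$ lies between $x_j(q_{-1})$ and $x_j(q_1)$. Summing over $j$ gives
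\[d(z_0,q_0)\leq d_1(z_0,q_0)\leq d_1(q_{-1},q_0)+d_1(q_0,q_1)=:R.\]
So every geodesic crossing $h_{-1}$ and $h_1$ meets the closed ball $D$ of radius $R$ about $q_0$.

Each nonempty sublevel set of the displacement function of $g$ is closed, convex and $g$-invariant. It contains geodesics $[g^{-n}z,g^nz]$ for all $n$, so it meets $D$. A nested family of nonempty bounded closed convex sets in a complete CAT(0) space has a common point. Hence the displacement attains its minimum. As $g$ has unbounded orbits, it is hyperbolic. Every line parallel to an axis crosses $h_{-1}$ and $h_1$, and so meets $D$. Therefore no axis bounds a flat half-plane.

For the last sentence of the theorem, let $\Gamma$ be a lattice. The case $X=\R$ is trivial, so assume that $X$ has no Euclidean factor. Extending edges to geodesic lines shows that each halfspace contains points arbitrarily far from its hyperplane. By cocompactness $\Gamma$ acts essentially. A group acting properly and cocompactly on a proper, geodesically complete CAT(0) space without Euclidean factor fixes no point at infinity \cite{AB,CM}. Applying this to finite-index subgroups shows that $\Gamma$ has no finite orbit at infinity.
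\end{proof}

\section{Lattices which are not virtually cubical}

We finish with two examples. The first shows how the independence of the sheets in Theorem \ref{main1} produces non-cubical lattices.

\begin{example}\label{wedge}
Let $\Lambda=(2+i)\Z[i]$, so that $\C/\Lambda$ is a torus tiled by five squares. Let $X$ be the universal cover of the wedge of two copies of this torus at $0$, with deck group $\Gamma=\Lambda*\Lambda$. It is a tree of planes and has no Euclidean factor. The planes are the maximal sheets, each with branch set $\Lambda$. Each has two admissible cubulations, with vertex sets $\Z[i]$ and $\frac{3+4i}{5}\Z[i]$. So $\Cub(X)$ is a Cantor set of choices. Let $\cB$ differ from the original cubulation on exactly one plane. An element of $\Gamma$ preserves $\cB$ only if it preserves that plane. Thus $\Gamma$ is a lattice in $\Isom(X)$, and $\Gamma\cap\Aut(X,\cB)\cong\Z^2$ has infinite index in $\Gamma$.
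\end{example}

In that example $\Gamma$ does preserve some other cubulation. To exclude this even virtually, we use the familiar device of amalgamating with a simple group. Three known results are needed.
\begin{itemize}
\item There is an infinite torsion-free simple group $S$ acting freely and cocompactly on a product $T_1\times T_2$ of regular trees of finite valence at least $3$, preserving the factors (Burger--Mozes \cite{BM}).
\item Suppose a group acts properly and cocompactly by automorphisms on a CAT(0) cube complex. Let $A$ be a virtually abelian subgroup, no finite-index subgroup of which lies in a virtually abelian subgroup of higher rank. Then $A$ acts cocompactly on a convex subcomplex (Wise--Woodhouse \cite{WW}).
\item If an $n$-dimensional crystallographic group acts properly and cocompactly by automorphisms on a CAT(0) cube complex, its point group is conjugate in $GL(n,\R)$ to a group of signed permutation matrices (Hagen \cite{Ha}).
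\end{itemize}

\begin{proof}[Proof of Theorem \ref{main3}(2)]
For a vertex $v\in T_2$, the stabilizer in $S$ of $T_1\times\{v\}$ acts freely and cocompactly on it. So some $a\in S$ translates a line $\ell\subset T_1\times\{v\}$ by an integer $m>0$. Put
\[\Lambda=\{x\in\Z^3:x_1+x_2+x_3\equiv0\bmod3\}.\]
This is the orthogonal sum of $\Z(1,1,1)$ and a hexagonal lattice. It is therefore invariant under the rotation $r$ through $\pi/3$ about $(1,1,1)$. The torsion-free group $Q=\Lambda\rtimes_r\langle a\rangle$ acts properly and cocompactly on $\E^4=\E^3\times\R$, where $\Lambda$ translates the first factor and $a(x,t)=(rx,t+m)$. The line $\{0\}\times\R$ has stabilizer $\langle a\rangle$, and its translates are the disjoint lines $\{\lambda\}\times\R$ with $\lambda\in\Lambda$.

Let $\Gamma=Q*_{\langle a\rangle}S$, a torsion-free group. Following the Bass--Serre tree, glue copies of $\E^4$ to copies of $T_1\times T_2$, identifying $\{0\}\times\R$ with $\ell$ so that integer points go to vertices, and extending equivariantly. Call the result $X$. Give each copy of $\E^4$ the standard cubulation, using any one of the coset representatives that identify it with $\E^4$. Since $Q$ preserves $\Lambda\times\Z$, all the gluings are cubical and take place along convex subcomplexes. So $X$ is a $4$-dimensional CAT(0) cube complex. Each point lies in at most one copy of $T_1\times T_2$ and in finitely many copies of $\E^4$. Hence $X$ is locally finite, and $\Gamma$ acts properly and cocompactly by isometries.

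Consider the link in $X$ of a vertex of $T_1\times T_2$. Each direction along $T_i$ is non-adjacent to at least two other directions along $T_i$. Each remaining direction is non-adjacent to all directions along $T_2$. So the link has no join factor $S^0$, and by Lemma \ref{split} the metric space $X$ has no Euclidean factor.

Now let $\Gamma'\leq\Gamma$ have finite index. As $S$ is infinite and simple, $\Gamma'$ contains $S$, and so it contains $A=(\Gamma'\cap\Lambda)\rtimes\langle a\rangle$. This is a $4$-dimensional crystallographic group whose point group is generated by $r\oplus1$. By the Flat Torus Theorem \cite[II.7.1]{BH}, $\Gamma$ contains no $\Z^5$. If $\Gamma'$ acted properly and cocompactly by automorphisms on a CAT(0) cube complex, then by \cite{WW} so would $A$. By \cite{Ha}, $r\oplus1$ would be conjugate to a signed permutation matrix.

The characteristic polynomial of such a matrix is a product of polynomials $t^k\pm1$ with $k\leq4$. Among these only $t^3+1$ vanishes at $e^{i\pi/3}$, and it also vanishes at $-1$. But the eigenvalues of $r\oplus1$ are $1,1,e^{i\pi/3},e^{-i\pi/3}$. This contradiction completes the proof.
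\end{proof}

\end{document}
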